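\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\inte}{\int_{\mathbb R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks[4]

\begin{document}

\title{Binding and Existence of Orthonormal Ground States\\ for Nonlinear Schr\"odinger Systems in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of the one-dimensional system
\[
u_i''+\Big(\sum_{k=1}^N|u_k|^2\Big)^{p-1}u_i=-\mu_iu_i\ \ \mbox{in}\ \R,\qquad (u_i,u_j)_{L^2}=\delta_{ij},\quad 1\le i,j\le N,
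\]
where $1<p<3$. Denoting by $J_N$ the ground state energy, we obtain the following results: (i). If $1<p<2$, then $J_{M+N}<J_M+J_N$ for all $M,N\ge1$; (ii). If $1<p<2$, then ground states exist for every $N$, and all minimizing sequences are compact up to translations; (iii). In combination with the recent sharp Lieb--Thirring inequalities, ground states with $N\ge2$ exist if and only if $p<2$. This proves in dimension one the binding conjecture of [D. Gontier, M. Lewin and F. Q. Nazar, ARMA, 2021]. The proof uses the Lax operator of the integrable case $p=2$ as an approximate symmetry, with errors which are independent of $N$.
\end{abstract}

\vskip 0.2truein

\section{Introduction}

This paper is concerned with the nonlinear Schr\"odinger system
\begin{equation}\label{sys}
u_i''+\Big(\sum_{k=1}^Nu_k^2\Big)^{p-1}u_i=-\mu_iu_i\ \ \mbox{in}\ \R,\quad u_i\in H^1(\R),\quad i=1,\cdots,N,
\end{equation}
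where $1<p<3$ and $\mu_1<\cdots<\mu_N<0$. A real solution $u=(u_1,\cdots,u_N)$ is called \emph{orthonormal} if $(u_i,u_j)=\delta_{ij}$, where $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and the norm of $L^2(\R)$. Such solutions describe $N$ fermions with a local attractive interaction. The \emph{ground states} are the minimizers of
\begin{equation}\label{JN}
J_N:=\inf\big\{E(u):\ u\in H^1(\R;\C)^N,\ (u_i,u_j)=\delta_{ij}\big\},
\end{equation}
where
\[
E(u):=\inte|u'|^2dx-\frac1p\inte|u|^{2p}dx,\qquad |u|^2=\sum_{i=1}^N|u_i|^2 .
\]
This problem was introduced, in every dimension, by Gontier, Lewin and Nazar \cite{GLN}. It is closely related to the Lieb--Thirring inequalities, see \cite{FGL,LT}.

One always has $J_{M+N}\le J_M+J_N$, since two groups of particles can be placed far apart. The existence of ground states depends on the strict form of this inequality, which is called a \emph{binding inequality}. It cannot be obtained by the usual scaling argument, because the masses of the $u_i$ are fixed. One has to compare two exponentially small effects: the attraction due to the nonlinearity, and the repulsion due to the orthogonality.

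When $p=2$, the system \eqref{sys} is integrable. Its solutions were classified by Frank, Gontier and Lewin \cite{FGL} for $N=2$, and by Guo, Luo and Wei for $N=3$ in \cite{GLW1} and for all $N$ in \cite{GLW2}. None of them is orthonormal if $N\ge2$. The cubic case is expected to separate two regimes. In dimension one, \cite[Conjectures 2 and 5]{GLN} predict that, for every $N\ge2$, the binding inequalities hold and $J_N$ is attained if $1<p<2$, while $J_N$ is not attained if $2\le p<3$. The following is known about the first prediction.

\vskip 0.05truein
\noindent{\bf Theorem A} {\em (\cite[Theorems 3 and 4]{GLN}, \cite{CGLW})
\begin{itemize}
\item[(i).] There is $p_c\in(1,2]$ such that $J_N$ is attained for all $N$ if $1<p<p_c$.
\item[(ii).] For each $1<p<2$, $J_N$ is attained for $N=1,2$ and for infinitely many other $N$.
\item[(iii).] For each $N\ge2$, there is $\delta_N>0$ such that $J_N$ is attained if $2-\delta_N<p<2$, and is not attained if $2\le p<2+\delta_N$.
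\end{itemize}}

The explicit value of $p_c$ obtained in \cite{GLN} is slightly above $1.6$. Part (iii), due to Chen, Guo, Luo and Wei \cite{CGLW}, is proved by perturbing the cubic classification at fixed $N$. Theorem A does not cover all $p\in(1,2)$ even when $N=3$. Our main result removes every restriction on $N$ and $p$.

\begin{thm}\label{thm1}
Let $1<p<2$. Then
\begin{equation}\label{bind}
J_{M+N}<J_M+J_N\quad\mbox{for all integers}\ M,N\ge1 .
\end{equation}
Moreover, $J_N$ is attained for every $N\ge1$, and every minimizing sequence of $J_N$ has, up to translations, a subsequence which converges in $H^1(\R;\C)^N$. In particular, \eqref{sys} has an orthonormal solution for every $N$.
\end{thm}

Apart from standard tools, the proof uses only one external result, the sharp kinetic Lieb--Thirring inequality of Read and Schulz.

\vskip 0.05truein
\noindent{\bf Theorem B} {\em (\cite{RS}) If $v_1,\cdots,v_N\in H^1(\R)$ are orthonormal in $L^2(\R)$, then
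\begin{equation}\label{LT}
\sum_{i=1}^N\inte|v_i'|^2dx\ge\frac{\pi^2}{4}\inte\Big(\sum_{i=1}^N|v_i|^2\Big)^3dx .
\end{equation}}

The second prediction of \cite{GLN} follows by a short duality argument from the one-dimensional Lieb--Thirring conjecture, which was recently proved in \cite{O}. Adding this fact to Theorem \ref{thm1} gives the complete picture.

\begin{cor}\label{cor}
Let $1<p<3$ and $N\ge2$. Then $J_N$ is attained if and only if $p<2$. If $2\le p<3$, then $J_N=NJ_1$.
\end{cor}

We next describe the difficulty in proving \eqref{bind}. Put a ground state $w$ of $J_M$ far to the left of a ground state $u$ of $J_N$. Set $\eta_i=\sqrt{|\mu_i|}$ and $V=|u|^{2p-2}$. Suppose that $|w|$ decays like $e^{-\kappa|x|}$, where $\kappa\le\eta_N$ without loss of generality. If $\kappa>(p-1)\eta_N$, then the attraction in the region between $w$ and $u$ is exponentially larger than all other terms. This criterion is due to \cite{GLN}, and all the existence results in Theorem A are obtained by verifying it. For $p$ near $2$, it requires the two decay rates to be almost equal.

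We do not try to verify this criterion. If $\kappa<(p-1)\eta_N$, then the attraction and the repulsion have the same exponential order, and the sign of their sum depends on the whole of $u$. The following theorem shows that this sign is favorable.

\begin{thm}\label{thm2}
Let $1<p<2$, let $u$ be any orthonormal solution of \eqref{sys}, and suppose that
\[
\sqrt{|J_1|}\le\kappa<\eta_N .
\]
Then there is a real function $\phi\in e^{-\kappa x}+H^1(\R)$ such that
\begin{equation}\label{attr}
\inte\phi\,u_i\,dx=0\ \ \mbox{for all}\ i,\qquad \inte(\phi'+\kappa\phi)^2dx<\inte V\phi^2dx\le\infty .
\end{equation}
\end{thm}

\begin{rem}
The decay rate of every ground state is at least $\sqrt{|J_1|}$, see Lemma \ref{lemEL}. Hence Theorem \ref{thm2} applies to any two ground states with different decay rates.
\end{rem}

Theorem \ref{thm2} is proved by a commutator argument. Let $\rho=|u|^2$ and $H=-\frac{d^2}{dx^2}-V$. For a constant $c>0$, define
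\begin{equation}\label{defD}
(\D\phi)(x):=\phi'(x)+\frac c4\sum_{i=1}^Nu_i(x)\inte\sgn(x-y)\,u_i(y)\phi(y)\,dy .
\end{equation}
This operator is skew-adjoint and satisfies $[H,\D]=(V-c\rho)'$. It is an integrated form of the Lax operator of Manakov \cite{M}, and it commutes with $H$ when $p=2$ and $c=1$. When $p<2$, the commutator is positive on the left tail of $u$, because $V$ decays more slowly than $\rho$. Elsewhere it has no sign, but it is of order $2-p$ for a suitable $c$.

We test the commutator on an approximate solution of $\D\phi=-\kappa\phi$. Skew-adjointness bounds the $L^2$ norm of $\phi$ outside the left tail by quantities which only involve that tail. Everything then reduces to an explicit inequality on a half-line. We need no information on the number, the shape or the positions of the bumps of $\rho$. It suffices to have a bound on $\|\rho\|_\infty$ with a good constant, which we derive from Theorem B.

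The rest of the paper is arranged as follows. Section 2 contains the basic identities for orthonormal solutions, and the uniform bounds on $\rho$ are obtained in Subsection 2.1. Theorem \ref{thm2} is established in Section 3. In Section 4 we glue two ground states, and Theorem \ref{thm1} and Corollary \ref{cor} are then proved in Subsection 4.1. Section 5 comments on the questions left open.

\section{Analysis of Orthonormal Solutions}

Throughout Sections 2 and 3, we fix $1<p<2$ and an orthonormal solution $u$ of \eqref{sys}, and all functions are real. We keep the notation $\eta_i$, $\rho$, $V=\rho^{p-1}$ and $H$, so that $Hu_i=-\eta_i^2u_i$, and we write
\[
\eps:=2-p\in(0,1).
\]
Let $P$ be the orthogonal projection with kernel $P(x,y)=\sum_iu_i(x)u_i(y)$, and let $P^\perp=1-P$. We also apply $P$ and $\D$ to growing functions $\phi$, provided that $\phi u_i\in L^1(\R)$ for all $i$.

Since $V$ vanishes at infinity, the comparison principle shows that $u$, and hence $V$, decays exponentially. The standard asymptotic theory of linear ODEs then gives constants $a_i^\pm\ne0$ such that
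\begin{equation}\label{asy}
u_i(x)=[a_i^\pm+o(1)]e^{-\eta_i|x|},\quad u_i'(x)=\mp[\eta_i+o(1)]u_i(x)\quad\mbox{as}\ x\to\pm\infty .
\end{equation}
We only need the simplest constant of motion.

\begin{lem}\label{lem21}
We have $\rho>0$ in $\R$, and
\begin{equation}\label{vir}
\rho''=4|u'|^2-\frac{2(p-1)}p\rho^p .
\end{equation}
The function $s:=\rho'/(2\rho)$ satisfies $s(\pm\infty)=\mp\eta_N$ and
\begin{equation}\label{sprime}
s'\ge-\frac{p-1}pV .
\end{equation}
Moreover, $s^2+V/p$ is nondecreasing on every interval where $s>0$, and nonincreasing on every interval where $s<0$.
\end{lem}

\noindent{\bf Proof.} Multiplying \eqref{sys} by $2u_i'$, summing over $i$ and integrating from $-\infty$, we get
\begin{equation}\label{ham}
|u'|^2+\frac1p\rho^p=\sum_{i=1}^N\eta_i^2u_i^2 .
\end{equation}
If $\rho$ vanished at a point, then so would $u'$, and thus $u\equiv0$. Hence $\rho>0$, and $u$ is smooth. Inserting \eqref{ham} into $\rho''=2|u'|^2+2\sum_i\eta_i^2u_i^2-2\rho^p$ gives \eqref{vir}.

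The limits of $s$ follow from \eqref{asy}. Since $\rho''=\rho(2s'+4s^2)$ and $|u'|^2\ge\rho s^2$, \eqref{vir} implies \eqref{sprime}. The last assertion follows from
\[
\Big(s^2+\frac Vp\Big)'=2s\Big(s'+\frac{p-1}pV\Big).
\]
\qed

\begin{lem}\label{lem22}
Let $\D$ be defined by \eqref{defD}, and set $\Theta:=V'-c\rho'$. If $\phi$ is smooth and $\phi,\phi',\phi''=O(e^{\kappa|x|})$ for some $\kappa<\eta_N$, then
\begin{equation}\label{comm}
H\D\phi-\D H\phi=\Theta\phi .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Write $\D=\frac d{dx}+\frac c4T$, where $T\phi=\sum_iu_iI_i$ and $I_i(x)=\inte\sgn(x-y)u_i\phi\,dy$. Since $I_i'=2u_i\phi$, we have
\[
HT\phi=\sum_i\mu_iu_iI_i-3\rho'\phi-2\rho\phi' .
\]
On the other hand, $u_iH\phi=\mu_iu_i\phi+(u_i'\phi-u_i\phi')'$, and the Wronskian vanishes at infinity. Thus
\[
TH\phi=\sum_i\mu_iu_iI_i+\rho'\phi-2\rho\phi' .
\]
Hence $[H,T]=-4\rho'$, and \eqref{comm} follows from $[H,\frac d{dx}]=V'$. \qed

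\subsection{Uniform bounds on the density}

We define three positive constants $\bar\rho$, $\rho_*$ and $k$, which depend only on $p$, by
\begin{equation}\label{const}
\bar\rho^{\,3-p}=\frac{2(p-1)}{p\pi^2},\qquad 2\rho_*=1.41\,\bar\rho,\qquad k^2=\frac{(2\rho_*)^{p-1}}p .
\end{equation}

\begin{prop}\label{propsup}
For every $N\ge1$, we have
\begin{equation}\label{sup}
\rho<2\rho_*\quad\mbox{and}\quad s^2+\frac Vp\le k^2\quad\mbox{in}\ \R .
\end{equation}
In particular, $\eta_N\le k$.
\end{prop}

\noindent{\bf Proof.} Let $\zeta$ be a Lipschitz function which lies between two positive constants. Define a new variable $X$ by $dX=dx/\zeta$. As functions of $X$, the $v_i=\sqrt\zeta\,u_i$ are orthonormal, and $\inte|v|^6dX=\inte\zeta^2\rho^3dx$. By \eqref{vir},
\begin{align*}
\inte|v_X|^2dX&=\inte\Big(\zeta^2|u'|^2+\frac14(\zeta^2)'\rho'+\frac14\rho\zeta'^2\Big)dx\\
&=\frac14\inte\Big(\rho\zeta'^2+\frac{2(p-1)}p\rho^p\zeta^2\Big)dx .
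\end{align*}
As in \cite{BL}, we pass to the mass variable $y=\pi\int_{x_*}^x\rho$, where $x_*$ is a maximum point of $\rho$. It ranges over a bounded interval $I$, and $U:=\rho/\bar\rho$ tends to zero at both ends of $I$. In this variable, \eqref{LT} and \eqref{sprime} become
\begin{equation}\label{U}
\int_I\Big(U^2\zeta_y^2+(U^{1-\eps}-U^2)\zeta^2\Big)dy\ge0,\qquad U_{yy}\ge-U^{-\eps}.
\end{equation}

Set $b=0.41$ and $a=\sqrt{2b}$, and suppose that $U(0)\ge1+b$. Since $U_y(0)=0$, and $U_{yy}\ge-1$ as long as $U\ge1$, we get $[-a,a]\subset I$ and
\[
U-1\ge b-\frac{y^2}2\quad\mbox{for}\ |y|\le a .
\]
Choose $\zeta=e^{-m(|y|-a)_+}$ with $m=\sqrt{(1+2\eps)/3}$. This is admissible, because $I$ is bounded. We estimate the integral in \eqref{U} by using $U^{1-\eps}\le\eps+(1-\eps)U$.

For $|y|\le a$, the integrand is at most $-(1+\eps)(U-1)-(U-1)^2$. The contribution of this interval is therefore at most
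\[
-2a\Big(\frac23(1+\eps)b+\frac8{15}b^2\Big)<-2(0.328+0.247\eps).
\]
For $|y|>a$, the integrand is at most
\[
\Big[\eps+(1-\eps)\Big(U-\frac23U^2\Big)\Big]\zeta^2\le\frac{3+5\eps}8\zeta^2 .
\]
Since $(3+5\eps)^2\le(3+2\eps)^2(1+2\eps)$, this region contributes at most
\[
2\cdot\frac{3+5\eps}{16m}\le2\cdot\frac{\sqrt3}{16}(3+2\eps)<2(0.325+0.217\eps).
\]
The sum is negative, which contradicts \eqref{U}. Hence $\rho<2\rho_*$.

It follows that $s^2+V/p\le k^2$ at every zero of $s$. If $s(x)>0$, then $s$ has a first zero to the right of $x$. If $s(x)<0$, then $s$ has a last zero to the left of $x$. In both cases, the monotonicity in Lemma \ref{lem21} gives the second bound of \eqref{sup} at $x$. Letting $x\to-\infty$, we obtain $\eta_N\le k$. \qed

For comparison, the solution with $N=1$ and $p=2$ has $\max\rho=\frac{\pi^2}8\bar\rho\approx1.23\,\bar\rho$. The next lemma relates $k$ to the energy of one particle.

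\begin{lem}\label{lemJ1}
We have $J_1<0$ and
\begin{equation}\label{kJ}
k^2\le\frac{3.43}{1.41^\eps(1+\eps)}\,|J_1| .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $A=\pi^2/8$ and $v(x)=\sqrt{A\bar\rho}/\cosh(2A\bar\rho x)$, so that $\|v\|=1$. With $g(t)=A(1-t^2)$, the substitution $t=\tanh(2A\bar\rho x)$ and \eqref{const} give
\[
-E(v)=\frac{\bar\rho^{\,p-1}}p\Big(\int_0^1g^{1-\eps}dt-\frac{(1-\eps)A}3\Big).
\]
Note that $g^{1-\eps}\ge g-\eps g\log g$, and
\[
\int_0^1g\,dt=\frac{2A}3,\qquad\int_0^1g\log g\,dt=\frac{2A}3\Big(\log\frac{\pi^2}2-\frac53\Big)<0 .
\]
Hence $-J_1\ge\frac{\pi^2}{24}(1+\eps)\bar\rho^{\,p-1}/p$. Since $k^2=1.41^{1-\eps}\bar\rho^{\,p-1}/p$ and $24\cdot1.41<3.43\pi^2$, this proves \eqref{kJ}. \qed

\section{Attraction of Exponential Tails}

This section is devoted to Theorem \ref{thm2}. If $(p-1)\eta_N\le\kappa<\eta_N$, then $\phi=P^\perp e^{-\kappa x}$ satisfies \eqref{attr}, because $\inte V\phi^2dx=\infty$ by \eqref{asy}. We therefore assume in the whole section that
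\begin{equation}\label{hyp}
\sqrt{|J_1|}\le\kappa<(p-1)\eta_N .
\end{equation}
We fix the constant $c$ in \eqref{defD}, and introduce some further notation:
\begin{equation}\label{choice}
c:=(p-1)\rho_*^{-\eps},\qquad r:=\frac\rho{\rho_*}\in(0,2),\qquad\lambda:=\frac43\eps c\rho_*\kappa,\qquad z:=\frac\Theta\lambda .
\end{equation}
With this choice,
\begin{equation}\label{Theta}
\Theta=c\rho_*\,r'(r^{-\eps}-1)=2c\rho_*\,s\,(r^{1-\eps}-r).
\end{equation}

\begin{lem}\label{lempar}
Under the assumption \eqref{hyp}, we have
\begin{equation}\label{par}
c\rho_*\le k^2\le3.43\kappa^2,\qquad\rho_*\le\frac\kappa2,\qquad|z|\le1\ \ \mbox{in}\ \R .
\end{equation}
\end{lem}

\noindent{\bf Proof.} By \eqref{kJ} and \eqref{hyp},
\begin{equation}\label{kk}
k^2\le\frac{3.43\,\kappa^2}{1.41^\eps(1+\eps)} .
\end{equation}
It follows from \eqref{const} that $c\rho_*=(1-\eps)(1-\frac\eps2)2^\eps k^2\le k^2$, and that
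\[
(2\rho_*)^2=\frac{2(p-1)}{\pi^2}1.41^{1+\eps}k^2\le\frac{2\cdot1.41\cdot3.43}{\pi^2}\kappa^2\le\kappa^2 .
\]

It remains to bound $z$. Since $\kappa<(1-\eps)\eta_N\le(1-\eps)k$, \eqref{kk} gives $1+\eps<3.43(1-\eps)^2$, and so $\eps<3/8$. By concavity, $(1+\frac\eps3)(1-\eps^2)\ge\frac{495}{512}$ on $[0,\frac38]$. As $1.41^\eps\ge1+\frac\eps3$, we deduce from \eqref{kk} that
\begin{equation}\label{kk2}
\frac{k^2}{1-\eps}\le3.43\cdot\frac{512}{495}\kappa^2\le\frac{32}9\kappa^2 .
\end{equation}
For $0<t\le2$, the inequality $|\log t|\le|t-1|/\sqrt t$ yields
\begin{equation}\label{elem}
4t^2(\log t)^2\Big(1-\frac t2\Big)\le2(t-1)^2\big[1-(t-1)^2\big]\le\frac12 .
\end{equation}
For $1-\eps\le a\le1$, we obtain from \eqref{sup} that
\[
s^2\le k^2\Big[1-\Big(\frac r2\Big)^{1-\eps}\Big]\le k^2\Big(1-\frac{r^a}2\Big).
\]
Applying \eqref{elem} with $t=r^a$, we get $2|s|\,r^a|\log r|\le k/(\sqrt2\,a)$. Therefore, by \eqref{Theta}, the Cauchy--Schwarz inequality and \eqref{kk2},
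\[
|\Theta|=c\rho_*\int_{1-\eps}^12|s|\,r^a|\log r|\,da\le\frac{c\rho_*k}{\sqrt2}\int_{1-\eps}^1\frac{da}a\le\frac{\eps c\rho_*k}{\sqrt{2(1-\eps)}}\le\lambda .
\]
\qed

We next introduce the quadratic form which appears in \eqref{attr}. For $m=1,2$, let $\mathcal Y^m:=\R e^{-\kappa x}\oplus H^m(\R)$. By \eqref{asy} and \eqref{hyp}, $\inte Ve^{-2\kappa x}dx<\infty$. Hence
\[
Q(\phi_1,\phi_2):=\inte\big[(\phi_1'+\kappa\phi_1)(\phi_2'+\kappa\phi_2)-V\phi_1\phi_2\big]dx
\]
is a continuous bilinear form on $\mathcal Y^1$. We write $Q(\phi)=Q(\phi,\phi)$. On $H^1(\R)$, this is the quadratic form of $L:=H+\kappa^2$. Integration by parts gives
\begin{equation}\label{Qu}
Q(\phi,u_i)=(\kappa^2-\eta_i^2)\inte\phi\,u_i\,dx\quad\mbox{for}\ \phi\in\mathcal Y^1 .
\end{equation}

\begin{lem}\label{lemQ}
Suppose $\phi\in\mathcal Y^2$ satisfies $P\phi=0$, and let $\xi=P^\perp(\D+\kappa)\phi\in H^1(\R)$. Then
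\begin{equation}\label{key}
Q(\xi-2\kappa\phi)=Q(\xi)-2\kappa\inte\Theta\phi^2dx .
\end{equation}
\end{lem}

\noindent{\bf Proof.} We claim that
\begin{equation}\label{QD}
2Q(\phi,\D\phi)=\inte\Theta\phi^2dx\quad\mbox{for all}\ \phi\in\mathcal Y^2 .
\end{equation}
The operator $\D:\mathcal Y^2\to\mathcal Y^1$ is bounded, and $|\Theta|\le CV$. By density, we may thus assume that $\phi\in\R e^{-\kappa x}+C_c^\infty(\R)$. In this case $L\phi=-V\phi$ outside a compact set, and $T\phi,(T\phi)'=O(e^{-\eta_N|x|})$. In view of \eqref{hyp}, the following integrals converge and there are no boundary terms. Using \eqref{comm} and the antisymmetry of $\D$, we find
\begin{align*}
Q(\phi,\D\phi)&=\inte\phi\,L\D\phi\,dx=\inte\big(\phi\,\D L\phi+\Theta\phi^2\big)dx\\
&=\inte\big(-\D\phi\,L\phi+\Theta\phi^2\big)dx=-Q(\phi,\D\phi)+\inte\Theta\phi^2dx .
\end{align*}
This proves \eqref{QD}. If $P\phi=0$, then \eqref{Qu} and \eqref{QD} give $Q(\phi,\xi)=\kappa Q(\phi)+\frac12\inte\Theta\phi^2dx$. Expanding the left side of \eqref{key} finishes the proof. \qed

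We now analyze the left tail of $u$. For $x\le0$, we use the variables
\[
\ell:=\log\frac1{r(x)},\qquad\tau:=2\kappa|x| .
\]

\begin{lem}\label{lemtail}
After a translation of $u$, we have $r(0)=\frac14$ and $r'>0$ in $(-\infty,0]$. Moreover, for all $x,y\le0$,
\begin{equation}\label{tau}
\frac{\ell-\log4}2\le\tau\le\ell-1,
\end{equation}
and
\begin{equation}\label{logc}
0<P(x,y)\le\rho\Big(\frac{x+y}2\Big).
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $x_1$ be the first zero of $s$. By Lemma \ref{lem21},
\begin{equation}\label{slow}
s>0\quad\mbox{and}\quad s^2+\frac Vp\ge\eta_N^2\quad\mbox{in}\ (-\infty,x_1),
\end{equation}
and in particular $V(x_1)/p\ge\eta_N^2$. Note that $V/p=k^2(r/2)^{p-1}$, and that $\eta_N>\kappa/(1-\eps)\ge e^\eps\kappa$. By \eqref{kk}, the value of $V/p$ corresponding to $r=\frac14$ is
\[
8^{\eps-1}k^2\le\frac{3.43}8\Big(\frac8{1.41}\Big)^\eps\kappa^2\le\frac7{16}e^{2\eps}\kappa^2\le\frac7{16}\eta_N^2 .
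\]
Hence $r=\frac14$ at exactly one point of $(-\infty,x_1)$, which we take as the origin.

Set $v=\ell-\log4\ge0$ for $x\le0$. Then
\begin{equation}\label{Vtail}
\frac Vp\le\frac7{16}\eta_N^2e^{-(p-1)v},\qquad\frac{d\tau}{dv}=\frac\kappa s .
\end{equation}
Since $s\le k\le2\kappa$, we have $\tau\ge v/2$. On the other hand, \eqref{hyp}, \eqref{slow} and convexity give
\[
\frac{d\tau}{dv}\le(p-1)\Big(1-\frac7{16}e^{-(p-1)v}\Big)^{-\frac12}\le(p-1)\Big(1+\frac13e^{-(p-1)v}\Big).
\]
Thus $\tau\le v+\frac13\le\ell-1$, because $\log4>\frac43$. This proves \eqref{tau}.

By \eqref{Vtail}, $V<\eta_i^2$ in $(-\infty,0]$. Choose the sign of $u_i$ so that $a_i^->0$. It then follows from $u_i''=(\eta_i^2-V)u_i$ that $u_i>0$ in $(-\infty,0]$. On this half-line,
\[
-u_i^2(\log u_i)''=u_i'^2+(V-\eta_i^2)u_i^2=\int_{-\infty}^xV'u_i^2\,dy\ge0 .
\]
Hence $u_i$ is log-concave there, so that $u_i(x)u_i(y)\le u_i(\frac{x+y}2)^2$. Summing over $i$ gives \eqref{logc}. \qed

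The next lemma measures the positivity of the commutator on the left tail. Let $\chi$ be the indicator function of $(-\infty,0)$, and set $F_0:=e^{-\kappa x}\chi$.

\begin{lem}\label{lemgain}
We have $z>0$ in $(-\infty,0]$, and
\begin{equation}\label{gain}
\int_{-\infty}^0\frac z{1+z}F_0^2\,dx>\frac32\|PF_0\|^2+\frac2{3\kappa}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $x\le0$ we have $r^{-\eps}-1\ge\eps\ell$ and $r'=2sr\le4\kappa r$. Hence, by \eqref{Theta},
\[
z\ge z_0:=\frac3{4\kappa}r'\ell>0,\qquad z_0\le3\ell e^{-\ell}.
\]
The maximum of $\ell(\ell-1)e^{-\ell}$ on $[1,\infty)$ is attained at $\ell=\frac{3+\sqrt5}2$, and is less than $0.31$. Thus $\ell\ge(\ell-1)(1+3\ell e^{-\ell})$, and so
\[
\frac z{1+z}\ge\frac{z_0}{1+z_0}\ge\frac3{4\kappa}r'(\ell-1).
\]
Regarding $\ell$ and $\tau$ as functions of $r\in(0,\frac14]$, we obtain
\begin{equation}\label{g1}
\int_{-\infty}^0\frac z{1+z}F_0^2\,dx\ge\frac3{4\kappa}\int_0^{1/4}(\ell-1)e^\tau dr .
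\end{equation}

Set $\Phi(\tau)=\int_0^\tau te^tdt$. By \eqref{logc}, Fubini's theorem and $\rho_*\le\kappa/2$,
\begin{equation}\label{g2}
\begin{split}
\|PF_0\|^2&=\int_{-\infty}^0\int_{-\infty}^0P(x,y)e^{-\kappa(x+y)}dxdy\le\int_{-\infty}^04|x|e^{2\kappa|x|}\rho(x)\,dx\\
&=\frac{\rho_*}{\kappa^2}\int_0^\infty\tau e^\tau r\,d\tau\le\frac1{2\kappa}\int_0^{1/4}\Phi(\tau)\,dr .
\end{split}
\end{equation}
These integrals are finite, since $\kappa<\eta_N$.

For fixed $\ell$, the function $\tau\mapsto(\ell-1)e^\tau-\Phi(\tau)$ is increasing on $[0,\ell-1]$. By \eqref{tau}, we get a lower bound on replacing $\tau$ by $v/2$, where $r=\frac14e^{-v}$. Hence \eqref{g1} and \eqref{g2} give
\begin{align*}
&\int_{-\infty}^0\frac z{1+z}F_0^2\,dx-\frac32\|PF_0\|^2\\
&\qquad\ge\frac3{16\kappa}\int_0^\infty\Big[(v+\log4-1)e^{v/2}-\Phi\Big(\frac v2\Big)\Big]e^{-v}dv=\frac{3(1+2\log4)}{16\kappa}>\frac{0.7}\kappa ,
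\end{align*}
which implies \eqref{gain}. \qed

\subsection{Proof of Theorem \ref{thm2}}

\noindent{\bf Proof of Theorem \ref{thm2}.} We may assume \eqref{hyp}, and we translate $u$ as in Lemma \ref{lemtail}. Suppose that the conclusion fails. By homogeneity and continuity, we then have
\begin{equation}\label{pos}
Q(\phi)\ge0\quad\mbox{for all}\ \phi\in\mathcal Y^1\ \mbox{with}\ P\phi=0 .
\end{equation}
In particular, $L\ge0$ on the range of $P^\perp$ in $L^2(\R)$. We derive a contradiction in four steps.

\vskip 0.05truein
{\em Step 1. Construction of a test function.} Define
\[
h:=e^{-\kappa x}-e^{-\kappa|x|}\in\mathcal Y^1,\qquad q(x):=\frac c{4\kappa}\int_x^\infty P(x,y)h(y)\,dy,
\]
and
\[
S:=e^{\kappa x}\chi+q,\qquad F:=h+S=F_0+q .
\]
These functions vanish for $x>0$. We have $0\le h\le F_0$, and $q\ge0$ by \eqref{logc}. A direct computation gives
\begin{equation}\label{Dh}
(\D+\kappa)h=-2\kappa S+\frac c4Ph .
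\end{equation}
The operator $P^\perp\D P^\perp$, with domain $H^1(\R)$, differs from $\frac d{dx}$ by a bounded antisymmetric operator. It is therefore skew-adjoint, and it commutes with $P$. Hence there is $\psi\in H^1(\R)$ such that
\begin{equation}\label{psi}
P\psi=0,\qquad P^\perp(\D+\kappa)\psi=2\kappa P^\perp S .
\end{equation}
Set $\phi:=P^\perp h+\psi\in\mathcal Y^1$, so that $P\phi=0$. By \eqref{Dh} and \eqref{psi},
\begin{equation}\label{xi}
\xi:=P^\perp(\D+\kappa)\phi=-P^\perp\D Ph .
\end{equation}
The right side belongs to $H^1(\R)$. Thus $\phi'+\kappa\phi\in H^1(\R)$, and so $\phi\in\mathcal Y^2$.

Taking the inner product of \eqref{psi} with $\psi$, we get $\|\psi\|^2=2(\psi,P^\perp S)$, that is, $\|\psi-P^\perp S\|=\|P^\perp S\|$. Since $\phi-F=-PF+(\psi-P^\perp S)$ is an orthogonal sum, we obtain
\begin{equation}\label{dist}
\|\phi-F\|^2=\|PF\|^2+\|P^\perp S\|^2\le\frac65\|PF_0\|^2+6\|q\|^2+\|S\|^2 .
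\end{equation}
The right side depends only on the restriction of $u$ to $(-\infty,0]$.

\vskip 0.05truein
{\em Step 2. Estimates of $q$ and $S$.} By \eqref{logc}, \eqref{tau} and \eqref{par}, we have for $x,y\le0$,
\[
cP(x,y)\le c\rho_*e^{-1-\kappa|x|-\kappa|y|}\le\frac43\kappa^2e^{-\kappa|x|-\kappa|y|}.
\]
Writing $t=\kappa|x|$, we deduce that for $x\le0$,
\[
0\le q(x)\le\frac13e^{-t}\omega(t),\qquad\omega(t):=t-\frac{1-e^{-2t}}2 .
\]
Since $\int_0^\infty e^{-2t}\omega\,dt=\frac18$ and $\int_0^\infty e^{-2t}\omega^2dt=\frac5{48}$, it follows that
\[
\kappa\|q\|^2\le\frac5{432},\qquad\kappa\|S\|^2\le\frac12+\frac1{12}+\frac5{432}.
\]
Hence $\kappa(6\|q\|^2+\|S\|^2)\le\frac{287}{432}<\frac23$, and \eqref{dist} gives
\begin{equation}\label{dist2}
\|\phi-F\|^2\le\frac65\|PF_0\|^2+\frac2{3\kappa}.
\end{equation}

\vskip 0.05truein
{\em Step 3. A lower bound for $\inte z\phi^2dx$.} For $x>0$, we have $F=0$ and $z\ge-1$, so that $z\phi^2+(\phi-F)^2\ge0$. For $x<0$, we have $z>0$ and $F\ge F_0$, so that
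\[
z\phi^2+(\phi-F)^2\ge\frac z{1+z}F^2\ge\frac z{1+z}F_0^2 .
\]
Integrating, and using \eqref{gain} and \eqref{dist2}, we arrive at
\begin{equation}\label{lower}
\inte z\phi^2dx>\frac3{10}\|PF_0\|^2 .
\end{equation}

\vskip 0.05truein
{\em Step 4. An upper bound for $\inte z\phi^2dx$.} Set $d_i=\eta_i^2-\kappa^2$. By \eqref{hyp}, $d_i\ge d_N\ge2\eps\kappa^2$. Applying \eqref{comm} to $u_i$, we get
\[
(L+d_i)P^\perp\D u_i=P^\perp\Theta u_i .
\]
Since $L\ge0$ on the range of $P^\perp$, we may solve these equations by the semigroup formula, as is classical for Sylvester equations (cf. \cite{BR}). In view of \eqref{xi}, this gives
\[
\xi=-\int_0^\infty e^{-tL}P^\perp\Theta\,h_t\,dt,\qquad h_t:=\sum_{i=1}^Ne^{-td_i}\Big(\inte hu_i\,dx\Big)u_i .
\]
Here $\|\Theta h_t\|\le\lambda e^{-td_N}\|Ph\|$, and $\|Ph\|\le\|PF_0\|$ by \eqref{logc}. For any $g$ in the range of $P^\perp$, the spectral theorem gives $\int_0^\infty\|L^{1/2}e^{-tL}g\|^2dt\le\frac12\|g\|^2$. By the Cauchy--Schwarz inequality,
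\[
|(g,L^{1/2}\xi)|\le\frac{\|g\|}{\sqrt2}\cdot\frac{\lambda\|PF_0\|}{\sqrt{2d_N}},\qquad\mbox{and hence}\qquad Q(\xi)\le\frac{\lambda^2}{4d_N}\|PF_0\|^2 .
\]
By \eqref{pos}, the left side of \eqref{key} is nonnegative. Using \eqref{choice} and \eqref{par}, we conclude that
\[
\inte z\phi^2dx\le\frac{Q(\xi)}{2\kappa\lambda}\le\frac\lambda{8\kappa d_N}\|PF_0\|^2\le\frac{c\rho_*}{12\kappa^2}\|PF_0\|^2\le\frac{3.43}{12}\|PF_0\|^2 .
\]
Since $\frac{3.43}{12}<\frac3{10}$, this contradicts \eqref{lower}. Theorem \ref{thm2} is proved. \qed

\section{Binding Inequalities}

In this section we return to the problem \eqref{JN}, with $1<p<3$ and $J_0:=0$. The Gagliardo--Nirenberg inequality shows that $J_N$ is finite and that minimizing sequences are bounded in $H^1$. Scaling gives $J_N<0$, and trial functions with disjoint compact supports give
\begin{equation}\label{subadd}
J_{M+N}\le J_M+J_N .
\end{equation}
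Note also that $E$ is invariant under the unitary group of $\C^N$. The next two lemmas are essentially contained in \cite{GLN}, and we include their short proofs.

\begin{lem}\label{lemEL}
Up to a unitary transformation of $\C^N$, every minimizer of $J_N$ is an orthonormal solution of \eqref{sys} with $\mu_N\le J_1$.
\end{lem}

\noindent{\bf Proof.} The matrix of Lagrange multipliers is Hermitian. After diagonalizing it, we have $Hu_i=\mu_iu_i$ with $\mu_i\in\R$. Removing the function $u_i$ and using the convexity of $t^p$, we get
\[
J_{N-1}\le J_N-\inte|u_i'|^2dx+\inte V|u_i|^2dx=J_N-\mu_i .
\]
By \eqref{subadd}, $\mu_i\le J_1<0$. The eigenvalues of $H$ in $L^2(\R)$ are simple. Hence the $\mu_i$ are distinct, and each $u_i$ is real up to a constant phase. \qed

\begin{lem}\label{lemcc}
Let $N\ge1$, and suppose that $J_N<J_m+J_{N-m}$ for all $1\le m<N$. Then every minimizing sequence of $J_N$ has, up to translations, a subsequence which converges in $H^1(\R;\C)^N$.
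\end{lem}

\noindent{\bf Proof.} For $\nu\in[0,1]^N$, define
\[
\bar J(\nu):=\sum_{A\subset\{1,\cdots,N\}}\ \prod_{i\in A}\nu_i\prod_{i\notin A}(1-\nu_i)\,J_{|A|}.
\]
If $v_1,\cdots,v_N$ are orthonormal, then $E(\sqrt{\nu_1}v_1,\cdots,\sqrt{\nu_N}v_N)$ is strictly concave in each $\nu_i$. Consequently, if the Gram matrix of $u\in H^1(\R;\C)^N$ has eigenvalues $\nu_i\in[0,1]$, then
\begin{equation}\label{conc}
E(u)\ge\bar J(\nu),\quad\mbox{with strict inequality if some}\ \nu_i\in(0,1).
\end{equation}

Let $\{u^n\}$ be a minimizing sequence. Since $J_N<0$, we have $\liminf\|u^n\|_\infty>0$. After translations and along a subsequence, $u^n\to u\ne0$ weakly in $H^1$ and locally uniformly. Let $\nu_i\in[0,1]$ be the eigenvalues of the Gram matrix of $u$. Those of $u^n-u$ tend to $1-\nu_i$. We apply \eqref{conc} to $u$, and to $u^n-u$ multiplied by a suitable factor $1-o(1)$. By the Brezis--Lieb lemma \cite{BrL} and \eqref{subadd},
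\[
J_N=E(u)+\lim_{n\to\infty}E(u^n-u)\ge\bar J(\nu)+\bar J(1-\nu)\ge J_N .
\]
Thus all $\nu_i\in\{0,1\}$, and $J_N=J_m+J_{N-m}$ for $m=\sum_i\nu_i\ge1$. The assumption forces $m=N$. Hence $u^n\to u$ in $L^2$ and in $L^{2p}$, so $u$ is a minimizer. The convergence of the energies then gives the convergence in $H^1$. \qed

We now use Theorem \ref{thm2} to glue two arbitrary ground states.

\begin{prop}\label{propglue}
Let $1<p<2$ and $M,N\ge1$. If $J_M$ and $J_N$ are attained, then $J_{M+N}<J_M+J_N$.
\end{prop}

\noindent{\bf Proof.} Let $u$ and $w$ be minimizers of $J_N$ and $J_M$, chosen as in Lemma \ref{lemEL}. We keep the notation $\rho,V,P,\eta_i$ for $u$, and denote by $\kappa_1>\cdots>\kappa_M$ the decay rates of $w_1,\cdots,w_M$. Exchanging $u$ and $w$ if necessary, we have
\[
\sqrt{|J_1|}\le\kappa:=\kappa_M\le\eta_N .
\]
For large $R$, set
\[
w^R:=w(\cdot+R),\quad W:=|w^R|^{2p-2},\quad H_R:=-\frac{d^2}{dx^2}-W,\quad Y:=(V-W)_+ .
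\]
With $p'=p/(p-1)$, the equation of $w$ gives $J_M=-\sum_i\kappa_i^2+\frac1{p'}\inte W^{p'}dx$.

Let $\tilde w=(\tilde w_1,\cdots,\tilde w_M)$ be orthonormal, with $P\tilde w_i=0$ for all $i$. Young's inequality with $Z=\max\{V,W\}=W+Y$ yields
\[
-\frac1p(\rho+|\tilde w|^2)^p\le-Z(\rho+|\tilde w|^2)+\frac{Z^{p'}}{p'}\le-\frac{\rho^p}p-(W+Y)|\tilde w|^2+\frac{W^{p'}}{p'} .
\]
Using $(u,\tilde w)$ as a trial state, we obtain
\begin{equation}\label{Delta}
\Delta:=J_{M+N}-J_M-J_N\le\sum_{i=1}^M\big(\tilde w_i,(H_R-Y)\tilde w_i\big)+\sum_{i=1}^M\kappa_i^2 .
\end{equation}

We take for $\tilde w$ an orthonormal basis of the span of real functions $f_i=w_i^R+g_i$, to be chosen below, such that $Pf_i=0$ and
\[
\delta:=\max_i\|g_i\|_{H^1}\to0\quad\mbox{as}\ R\to\infty .
\]
Set $\sigma:=\max_{i,j}|(w_i^R,g_j)|\le\delta$. Consider the matrices $G_{ij}=(f_i,f_j)$ and
\[
B_{ij}=\big(f_i,(H_R+\kappa_j^2)f_j\big)=\big(g_i,(H_R+\kappa_j^2)g_j\big)+(\kappa_j^2-\kappa_i^2)(w_i^R,g_j).
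\]
Both $G-I$ and $B$ are $O(\sigma+\delta^2)$. The right side of \eqref{Delta} equals $\Tr(G^{-1}B)-\Tr(G^{-1}K)$, where the matrix $K_{ij}=(f_i,Yf_j)$ is nonnegative definite. Since $W\ge0$, it follows that
\begin{equation}\label{Delta2}
\Delta\le\sum_{i=1}^M\inte(g_i'^2+\kappa_i^2g_i^2)\,dx-[1-o(1)]\inte Yf_M^2\,dx+O(\sigma^2+\delta^4).
\end{equation}

{\em Case 1.} Suppose $\kappa<\eta_N$. Let $\phi=e^{-\kappa x}+\varphi$ be given by Theorem \ref{thm2}. Set $\theta:=w_M(R)$, so that $|\theta|$ is comparable to $e^{-\kappa R}$ by \eqref{asy}. We choose
\[
f_i=P^\perp w_i^R\ \ \mbox{for}\ i<M,\qquad f_M=P^\perp(w_M^R+\theta\varphi).
\]
For $i<M$, both $\kappa_i$ and $\eta_N$ are larger than $\kappa$, and hence $\|g_i\|_{H^1}=o(|\theta|)$. By \eqref{asy}, $w_M^R/\theta\to e^{-\kappa x}$ pointwise, and $|w_M^R/\theta|\le Ce^{-\kappa x}$ in $\R$. Since $P\phi=0$, dominated convergence gives $g_M/\theta\to\varphi$ in $H^1(\R)$. As $w_i^R\to0$ weakly, we have $\delta=O(|\theta|)$ and $\sigma=o(|\theta|)$.

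Moreover, $Y\to V$ and $f_M/\theta\to\phi$ pointwise. By \eqref{Delta2} and Fatou's lemma,
\[
\limsup_{R\to\infty}\frac\Delta{\theta^2}\le\inte(\varphi'^2+\kappa^2\varphi^2)\,dx-\inte V\phi^2dx=\inte(\phi'+\kappa\phi)^2dx-\inte V\phi^2dx .
\]
The right side is negative by \eqref{attr}, and so $\Delta<0$.

{\em Case 2.} Suppose $\kappa=\eta_N$. Here we argue as in \cite{GLN}, and choose $f_i=P^\perp w_i^R$ for all $i$. By \eqref{asy}, $\sigma\le\delta\le CRe^{-\kappa R}$. On the interval $|x+R/3|\le1$, we have for large $R$,
\[
V\ge C^{-1}e^{-\frac23(p-1)\kappa R},\qquad W\le Ce^{-\frac43(p-1)\kappa R},\qquad|f_M|\ge C^{-1}e^{-\frac23\kappa R}.
\]
Therefore, \eqref{Delta2} gives
\[
\Delta\le CR^2e^{-2\kappa R}-C^{-1}e^{-\frac23(p+1)\kappa R}.
\]
This is negative for large $R$, since $p<2$. \qed

\subsection{Proofs of main results}

\noindent{\bf Proof of Theorem \ref{thm1}.} We argue by induction on $N$. For $N=1$, the assumption of Lemma \ref{lemcc} is empty. If $J_m$ is attained for all $m<N$, then Proposition \ref{propglue} shows that this assumption holds for $N$. Hence, for every $N$, the minimizing sequences of $J_N$ are compact up to translations, and $J_N$ is attained. Now \eqref{bind} follows from Proposition \ref{propglue}, and Lemma \ref{lemEL} provides an orthonormal solution of \eqref{sys}. \qed

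\vskip 0.1truein

\noindent{\bf Proof of Corollary \ref{cor}.} By Theorem \ref{thm1}, we only have to consider $2\le p<3$. Set $\gamma=p'-\frac12\in(1,\frac32]$. For $0\le V\in L^{p'}(\R)$, let $-e_j(V)$ be the $j$th negative eigenvalue of $-\frac{d^2}{dx^2}-V$, with $e_j(V)=0$ if it does not exist. Let $\Lambda$ be the best constant in $e_1(V)^\gamma\le\Lambda\inte V^{p'}dx$. It is proved in \cite{LT} for $\gamma=\frac32$, and in \cite{O} for $\frac12<\gamma<\frac32$, that
\begin{equation}\label{LTg}
\sum_{j\ge1}e_j(V)^\gamma\le\Lambda\inte V^{p'}dx .
\end{equation}

The function $\Psi(e)=-e+e^\gamma/(p'\Lambda)$ has a unique minimum point $e_*>0$ on $[0,\infty)$. Young's inequality gives $J_1\le-e_1(V)+\frac1{p'}\inte V^{p'}dx$ for every $V$. Taking $V$ almost optimal for $\Lambda$, and scaled so that $e_1(V)=e_*$, we get $J_1\le\Psi(e_*)$.

For any orthonormal family $u$ and $V=|u|^{2p-2}$, the min-max principle and \eqref{LTg} yield
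\[
E(u)\ge-\sum_{j=1}^Ne_j(V)+\frac1{p'}\inte V^{p'}dx\ge\sum_{j=1}^N\Psi\big(e_j(V)\big)\ge N\Psi(e_*)\ge NJ_1 .
\]
Together with \eqref{subadd}, this shows that $J_N=NJ_1$. A minimizer with $N\ge2$ would satisfy $e_1(V)=e_2(V)=e_*$, which is impossible because the lowest eigenvalue is simple. \qed

\section{Higher Dimensions and Other Open Questions}

The binding conjecture of \cite{GLN} is stated in $\R^d$ for all $d\ge1$ and $1<p<\min\{2,1+\frac2d\}$. Theorem \ref{thm1} settles the case $d=1$, and we make no claim for $d\ge2$. The operator \eqref{defD} uses the order of the real line through the kernel $\sgn(x-y)$, and we do not know a substitute for \eqref{comm} in higher dimensions.

In dimension one, ground states are now available for all $N$ and all $1<p<2$, and they satisfy the bounds \eqref{sup} uniformly in $N$. Our argument does not determine their shape. In particular, it does not decide, in the whole range $1<p<2$, whether they are unique up to symmetries, whether their densities have exactly $N$ local maxima, or whether these densities become periodic as $N\to\infty$. The last two properties are suggested by the computations in \cite{GLN}.

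\end{document}
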